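# Using orbital sidebands to distinguish neutron star–black hole mergers from binary black holes

Claude

*Autonomous unpublished manuscript*

## Abstract

When a neutron star–black hole merger has no electromagnetic counterpart, tides are the main direct evidence that the lighter object is a neutron star. Simulations of circular, aligned-spin mergers indicate that this evidence will rarely be decisive before third-generation detectors. Later studies found that a small eccentricity leaves it unchanged or weakens it. Can a slightly more complicated orbit strengthen it instead? Here we show that it can. A binary black hole with a different mass ratio and spin imitates most of the tidal phase. It has the wrong periastron advance and precession rate, however, and weak sidebands of the signal record both. We prove a lower bound on the evidence recovered from a sideband, valid for any noise curve at high signal-to-noise ratio, and evaluate it for a 1.5 post-Newtonian inspiral in flat noise. For a $1.4M_\odot$ star with a $5$ or $10M_\odot$ companion, an eccentricity of 0.03 at 20 Hz multiplies the expected log Bayes factor by at least 2.0–2.4, depending on the bandwidth. The gain sets in near an eccentricity of 0.003. For the $5M_\odot$ companion, a precession sideband with a tenth of the main amplitude gives at least 3.2–5.2. If these factors carry over to full merger waveforms, which we have not tested, LIGO A+ reaches decisive evidence for a favorable source at 40 Mpc.

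## 1. Introduction

A neutron star is deformed by the field of its companion, and the deformation speeds up the inspiral (Flanagan & Hinderer 2008). A black hole has no static tidal response. The phase of the gravitational wave can therefore reveal the nature of the lighter object without any assumption about the masses that black holes can have.

Brown, Capano & Krishnan (2021, hereafter BCK) asked when this test is decisive, which they defined as a Bayes factor with $\ln\mathcal B\ge10$. Their best case was a $1.4M_\odot$ star with tidal deformability $\Lambda=369$ and a $5M_\odot$ black hole at 40 Mpc. With the equation of state known, they found $\ln\mathcal B=1.4$ for LIGO–Virgo, 5.2 for LIGO A+, 14.1 for Voyager and 132 for the first stage of Cosmic Explorer. With a $10M_\odot$ black hole, only the second stage of Cosmic Explorer passed. Combining events helps (Kumar et al. 2017), but Müller & Essick (2025) estimate that more than about a hundred are needed to exclude a population of black holes alone.

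The binaries of BCK were circular and had aligned spins. Real ones may not be. An eccentricity of about 0.145 at 20 Hz has been reported for GW200105 (Morras et al. 2025), although the evidence depends on the prior (Clarke et al. 2026). Existing work gives little reason to expect such an eccentricity to help. Dutta Roy & Saini (2024) kept only the dominant harmonic and found that fitting for eccentricity increases the error on the tidal deformability by up to a factor of two. Jain & Gamba (2026) found that the signal-to-noise ratio needed to see tides changes by less than 10% up to $e\sim0.4$. It falls noticeably only for $e\gtrsim0.5$ at 10 Hz.

A separate line of work shows that periastron advance improves mass measurements (Seto 2001; Mikóczi et al. 2012; Gondán & Kocsis 2019), as does spin precession (Chatziioannou et al. 2015; Pratten et al. 2020). Tibrewal et al. (2026) recently found much sharper mass ratios and spins for eccentric neutron star–black hole binaries, with tides neglected. Eccentric harmonics also help to detect mode resonances and line-of-sight acceleration (Takátsy et al. 2026a,b). This raises the question addressed here: how much tidal evidence do these weak signals recover, and how weak can they be?

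We show that an eccentricity of a few percent at least doubles the expected $\ln\mathcal B$ in a post-Newtonian (PN) model, even after paying for the extra parameter. The tidal phase itself is no larger. The gain arises because a binary black hole can no longer imitate it as well. Our results are analytic, and no simulations are used. Sec. 2 derives the bound, Sec. 3 evaluates it, and Sec. 4 discusses its consequences and limits.

## 2. Methods

We assume stationary Gaussian noise and a known equation of state, and we set $G=c=1$. We work at high signal-to-noise ratio, where the waveform is linear in its parameters across the posterior (Cutler & Flanagan 1994; Vallisneri 2008). All parameters except $\Lambda$ have the same locally flat prior under both hypotheses. Integrating over them projects out the corresponding waveform derivatives. For a neutron star–black hole signal this gives

$$\ln\mathcal B=\tfrac12\mu^2+\mu Z,\tag{1}$$

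where $Z$ is a standard normal variable and $\mu$ is the noise-weighted distance to the nearest binary black hole waveform. Our task is to bound $\mu^2$ from below.

The black hole has mass $m_1$ and aligned spin $\chi$. The secondary has mass $m_2$ and is non-spinning under both hypotheses. We write $M=m_1+m_2$, $X_i=m_i/M$, $\eta=X_1X_2$, $q=m_2/m_1$, $\mathcal M=\eta^{3/5}M$ and $v=(\pi Mf)^{1/3}$. The dominant harmonic, which we call the carrier, has amplitude proportional to $f^{-7/6}$. Its phase is (Cutler & Flanagan 1994; Królak et al. 1995; Flanagan & Hinderer 2008)

$$\Psi=2\pi ft_c-\phi_c+Nv^{-5}\Big[1+c_1v^2+(c_s\chi-16\pi)v^3-\tfrac{2355}{1462}e_1^2u^{-19/3}-\tfrac{39}{2}\tilde\Lambda v^{10}\Big].\tag{2}$$

Here

$$N=\frac{3}{128\eta},\quad c_1=\frac{3715}{756}+\frac{55\eta}{9},\quad c_s=\frac{113X_1^2}{3}+25\eta,\quad \tilde\Lambda=\frac{16}{13}(12X_1+X_2)X_2^4\Lambda .$$

The variable $u=v/v_1$ equals one at the lowest analyzed frequency $f_1$, where the eccentricity is $e_1$.

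Eccentricity and precession each add sidebands, and we keep one of each kind. With $\varphi$ the orbital phase, the eccentric sideband has phase $3\varphi-\varpi$, where $\varpi$ is the periastron angle. Its amplitude relative to the carrier is $9e/4$ in both polarizations (Yunes et al. 2009), and $e=e_1u^{-19/6}$ (Peters 1964). The precession sideband has phase $2\varphi-\alpha$, where $\alpha$ is the precession angle. Its relative amplitude grows during the inspiral (Fairhurst et al. 2020).

The periastron rate (Sterne 1939; Le Tiec et al. 2013) and the precession rate (Apostolatos et al. 1994; Racine 2008) are

$$\frac{\dot\varpi}{\dot\varphi}=3v^2-\gamma\chi v^3+\tfrac{45}{2}\Lambda X_1X_2^4v^{10},\qquad \dot\alpha=\frac{\eta v^5}{2M}\Big(4+3q+\frac{4\chi v}{q}\Big),\tag{3}$$

with $\gamma=4X_1^2+3\eta$. We integrate these using $\dot\varphi=v^3/M$ and $\dot v=32\eta v^9/5M$. Up to constants, $\zeta^{\rm e}=-\varpi$ and $\zeta^{\rm p}=-\alpha$ are

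$$\zeta^{\rm e}=\frac{5}{32\eta}\Big(v^{-3}-\frac{\gamma\chi}{2}v^{-2}\Big)-\frac{45}{64}\Lambda X_2^3v^5,\qquad \zeta^{\rm p}=\frac{5}{192}\Big[(4+3q)v^{-3}+\frac{6\chi}{q}v^{-2}\Big].\tag{4}$$

In the stationary phase approximation, a sideband has Fourier phase $p\Psi(f/p)-\zeta$ plus a free constant. Here $p=3/2$ for eccentricity and $p=1$ for precession, and $\zeta$ is evaluated at $v=(\pi Mf/p)^{1/3}$. We treat the carrier and the sideband as orthogonal. These equations define our model.

Now compare a neutron star–black hole signal having $\chi=0$ with a nearby binary black hole. We measure all phase differences in units of the tidal phase at $f_1$. The carriers differ by

$$\psi(u)=u^5+\theta_tu^3+\theta_\phi+\theta_2u^{-2}+\theta_3u^{-3}+\theta_5u^{-5}+\theta_eu^{-34/3},\tag{5}$$

where $\theta_e$ is present only when eccentricity is fitted. Let $\delta_{\mathcal M}$, $\delta_\eta$ and $\delta\chi$ be the differences in $\ln\mathcal M$, $\ln\eta$ and $\chi$. Differentiating Eq. (2) gives

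$$\begin{aligned}\theta_5&=-\tfrac53Nv_1^{-5}\delta_{\mathcal M},\\ \theta_3&=-Nv_1^{-3}\big[c_1\delta_{\mathcal M}+\big(\tfrac{743}{378}-\tfrac{11}{3}\eta\big)\delta_\eta\big],\\ \theta_2&=Nv_1^{-2}\big[16\pi\big(\tfrac23\delta_{\mathcal M}+\tfrac35\delta_\eta\big)+c_s\delta\chi\big].\end{aligned}\tag{6}$$

The same three differences fix $\delta\zeta=\zeta_3u^{-3}+\zeta_2u^{-2}+\zeta_Tu^5$. From Eq. (4),

$$\begin{aligned}\zeta_3^{\rm e}&=-\frac{5v_1^{-3}}{32\eta}\big(\delta_{\mathcal M}+\tfrac25\delta_\eta\big),&\zeta_2^{\rm e}&=-\frac{5\gamma v_1^{-2}}{64\eta}\delta\chi,\\ \zeta_3^{\rm p}&=\frac{5(4+3q)v_1^{-3}}{192}\big(c_\alpha\delta_\eta-\delta_{\mathcal M}\big),&\zeta_2^{\rm p}&=\frac{5v_1^{-2}}{32q}\delta\chi,\end{aligned}\tag{7}$$

where $c_\alpha=\frac35+\frac{3q(1+q)}{(1-q)(4+3q)}$. The tidal coefficients are $\zeta_T^{\rm p}=0$ and $\zeta_T^{\rm e}=5X_1/[4(12X_1+X_2)]<5/48$. Inverting Eq. (6) expresses $\zeta_3$ and $\zeta_2$ as linear functions of $\theta_2$, $\theta_3$ and $\theta_5$.

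Let $dW\propto f^{-7/3}df/S_n(f)$ be the carrier's squared signal-to-noise ratio per frequency interval. Let $\kappa(u)\,dW$ be that of the sideband over the same part of the orbit. Amplitude differences are orthogonal to phase differences and only add to the distance, so we drop them. Up to a normalization that cancels in every ratio below,

$$\mu^2\ge\min_{\theta,c}Q,\qquad Q=\int\psi^2\,dW+\int\kappa\,(p\psi-\delta\zeta+c)^2\,dW.\tag{8}$$

For a circular, aligned binary, $\kappa=0$, $\theta_e$ is absent and equality holds. We call that value $\mu_{\rm circ}^2$.

The carrier term is a quadratic form,

$$\int\psi^2dW=\mu_0^2+(\theta-\theta^*)^T\Sigma^{-1}(\theta-\theta^*).\tag{9}$$

Here $\theta^*$ describes the binary black hole that best fits the carrier (cf. Cutler & Vallisneri 2007), and $\Sigma$ is the covariance matrix of that fit.

Suppose that $\kappa\le\kappa_1$ across the band. For functions $a$ and $b$, define $C(a,b)=\kappa_1^{-1}\int\kappa\,(a-\bar a)(b-\bar b)\,dW$, where bars denote means under $\kappa\,dW$. Set $C=C(u^{-3},u^{-3})$ and $\varrho=C(u^{-3},u^{-2})/C$. Define the vector $g$ and the number $g_T$ by

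$$g\cdot\theta=\zeta_3+\varrho\,\zeta_2,\qquad g_T=\zeta_T\,C(u^{-3},u^5)/C .\tag{10}$$

Our main bound is that, for every noise curve and every $0<\lambda<1$,

$$\boxed{\;\mu^2\ge(1-\lambda)\left[\mu_0^2+\frac{(g\cdot\theta^*+g_T)^2}{g^T\Sigma g+1/J}\right],\qquad\frac1J=\frac1C\Big(\frac1{\kappa_1}+\frac{p^2}{\lambda}\Big).\;}\tag{11}$$

The numerator is the squared error that the best-fitting binary black hole makes in predicting the sideband. The denominator adds the variance of that prediction to the variance of the sideband measurement.

To prove Eq. (11), put $b=c-\delta\zeta$. Minimizing over the value of $\psi$ at each frequency gives

$$\lambda\psi^2+\kappa(p\psi+b)^2\ge\frac{\kappa b^2}{1+p^2\kappa/\lambda}\ge\frac{\kappa b^2}{1+p^2\kappa_1/\lambda}.$$

For every $c$, the Cauchy–Schwarz inequality gives

$$\int\kappa b^2dW\ge\kappa_1C(\delta\zeta,\delta\zeta)\ge\kappa_1C\,(g\cdot\theta+g_T)^2 .$$

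Combining these with Eq. (9),

$$Q\ge(1-\lambda)\big[\mu_0^2+(\theta-\theta^*)^T\Sigma^{-1}(\theta-\theta^*)+J(g\cdot\theta+g_T)^2\big].$$

The minimum of the right side over $\theta$ is Eq. (11). The proof uses only that $\psi$ and $\delta\zeta$ are affine in $\theta$. It therefore applies at any PN order, with $g\cdot\theta+g_T=C(u^{-3},\delta\zeta)/C$.

We next need the signs of $\theta^*$. By Descartes' rule, a nonzero sum of $n+1$ real powers has at most $n$ positive zeros, counted with multiplicity. If it has $n$, its coefficients are nonzero and alternate in sign. The best-fit residual is orthogonal to the $n$ fitted powers. It must change sign at least $n$ times, since otherwise a combination of those powers would share its sign everywhere. Its coefficients therefore alternate, so $\theta_2^*<0$, $\theta_3^*>0$ and $\theta_5^*<0$.

Write $\sigma_i^2=\Sigma_{ii}$ and $z_i=|\theta_i^*|/\sigma_i$. Then $\mu_0^2+z_i^2$ is the minimum of Eq. (9) at $\theta_i=0$, and

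$$\Delta\equiv g\cdot\theta^*=g_3\sigma_3z_3-g_2\sigma_2z_2-g_5\sigma_5z_5,\qquad \sqrt{g^T\Sigma g}\le A\equiv\sum_{i=2,3,5}|g_i|\sigma_i .\tag{12}$$

Provided $|\Delta|\ge|g_T|$, Eq. (11) implies

$$\mu^2\ge(1-\lambda)\left[\mu_0^2+\frac{(|\Delta|-|g_T|)^2/A^2}{1+\kappa_c/\kappa_1+p^2\kappa_c/\lambda}\right],\qquad\kappa_c=\frac1{CA^2}.\tag{13}$$

The gain saturates once $\kappa_1\gg\kappa_c$. Because the carrier determines the mass ratio poorly, $A$ is large and $\kappa_c$ is small.

The saturated term can be compared with the cost of fitting $\theta_e$ for any noise curve. We use a comparison due to Smith (1978): lowering one fitted exponent $k$ to $k'$, without crossing another, increases the residual. To see this, let $R'$ be the best residual with $k'$. Let $R$ be the function of the form (5), with exponent $k$, that has the same $n$ zeros. The difference $D=R'-R$ is a sum of $n+1$ powers with those zeros. The power $u^{k'}$ has the same coefficient in $D$ as in $R'$, and the same number of higher powers above it. Hence $D$ has a positive leading coefficient, as do $R$ and $R'$. All three then share their sign, and $|R'|=|R|+|D|$.

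Applying this three times gives $z_2>z_3>z_5>z_e$, while $\mu_0^2+z_e^2=\mu_{\rm circ}^2$. If $g_3$ has the opposite sign to $g_2$ and $g_5$, then $|\Delta|/A\ge z_5$, and so

$$\mu_0^2+\Delta^2/A^2>\mu_{\rm circ}^2 .\tag{14}$$

Finally, we need $\mu_0$, $\sigma_i$ and $z_i$ explicitly. For flat noise, $dW=u^{-5}du$ on $1\le u\le1/r$. Label the power $u^k$ by $x=k-2$. Its squared norm is $K_x=(r^{-2x}-1)/2x$, and we attach to it the number $\tau_x=(1-r^x)/(1+r^x)$. Projecting out the power labeled $y$ changes every remaining pair by

$$K_x\to K_x\,\frac{(x\tau_x-y\tau_y)(x\tau_y-y\tau_x)}{(x+y)^2\,\tau_x\tau_y},\qquad \tau_x\to\tau_y\,\frac{x\tau_x-y\tau_y}{x\tau_y-y\tau_x}.\tag{15}$$

This is an instance of the generalized Schur algorithm (Kailath & Sayed 1995). To verify it, set $r=e^{-2\ell}$, $U_x=\sinh x\ell$ and $V_x=\cosh x\ell$. After each power is rescaled by a constant, the inner products are

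$$K(x,x')=\frac{2(U_xV_{x'}+V_xU_{x'})}{x+x'} .$$

Let $h_x=K(x,y)/K(y,y)=y(U_x/U_y+V_x/V_y)/(x+y)$. The projected inner product is $K(x,x')-h_xh_{x'}K(y,y)$. Expanding shows that it has the same form, with $U_x$ and $V_x$ replaced by

$$U_x-h_xU_y=V_x\frac{x\tau_x-y\tau_y}{x+y},\qquad V_x-h_xV_y=V_x\frac{x\tau_y-y\tau_x}{\tau_y(x+y)},$$

where $\tau=U/V$. Their product and ratio give Eq. (15), and the step can be repeated.

Projecting all fitted powers out of $u^5$ gives $\mu_0^2$. Projecting out all but the $i$th gives $\mu_0^2+z_i^2$. Projecting the other fitted powers out of the $i$th gives $\sigma_i^{-2}$.

## 3. Results

We report the gain $\mathcal G=\mu^2/\mu_{\rm circ}^2$. By Eq. (1), this is the ratio of the expected $\ln\mathcal B$ to that of a circular, aligned binary with the same masses, distance and orientation. Our bounds on it do not depend on $\Lambda$ or on the noise level. We take $m_2=1.4M_\odot$, $m_1=5$ or $10M_\odot$, flat noise above $f_1=20$ Hz, and $\lambda=0.02$. The carrier is followed over one of two bands:

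- 20–540 Hz ($r=1/3$), which ends near the last stable orbit.
- 20–1280 Hz ($r=1/4$), which extends the PN model toward the merger.

The intermediate numbers are listed in Tables 2–4.

We first look at where the tidal information goes in a circular binary. For $r=1/4$, the squared norm of the tidal phase is 682.5. Fitting the coalescence time and phase leaves 75.2. Fitting the masses and spin leaves $\mu_{\rm circ}^2=5.10$. For $r=1/3$ the sequence is 121.3, 8.24 and 0.187. The masses and spin thus cost a factor of 15 to 44, and a sideband recovers part of this loss.

Fitting $\theta_e$ without a sideband lowers these values further, to 2.54 and 0.0697. The error on $\Lambda$ then grows by a factor of 1.4 to 1.6, consistent with Dutta Roy & Saini (2024).

For the eccentric sideband, $\kappa=\kappa_1u^{-19/3}$ with $\sqrt{\kappa_1}=9e_1/4$. Direct integration gives $C=3.10\times10^{-3}$, $\varrho=0.768$ and $|g_T|<1$ in both bands. For the precession sideband, we replace $\kappa$ by its value $\kappa_1$ at 20 Hz, which can only lower $Q$. Then $(C,\varrho)=(0.01806,0.860)$ for $r=1/4$ and $(0.01742,0.853)$ for $r=1/3$. Inserting these in Eq. (13) gives Table 1.

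**Table 1.** Lower bounds on $\mathcal G$. The onset is the point where $\kappa_1=\kappa_c$.

| Eccentric: $m_1$ [$M_\odot$] | $r$ | Onset $e_1$ | $e_1=0.01$ | $e_1\ge0.03$ |
|---|---|---|---|---|
| 5 | 1/4 | 0.0026 | 1.93 | 2.02 |
| 5 | 1/3 | 0.0015 | 2.41 | 2.45 |
| 10 | 1/4 | 0.0034 | 1.87 | 2.01 |
| 10 | 1/3 | 0.0020 | 2.39 | 2.46 |

| Precessing: $m_1$ [$M_\odot$] | $r$ | Onset $\sqrt{\kappa_1}$ | $\sqrt{\kappa_1}=0.03$ | $\sqrt{\kappa_1}\ge0.1$ |
|---|---|---|---|---|
| 5 | 1/4 | 0.025 | 2.43 | 3.25 |
| 5 | 1/3 | 0.016 | 4.36 | 5.22 |

In all four eccentric cases, $e_1=0.03$ at least doubles the expected evidence. Nearly the whole gain is present at $e_1=0.01$. Relative to an eccentric analysis that keeps only the carrier, the gain is at least 4.0 for $r=1/4$ and 6.5 for $r=1/3$.

The precession sideband does better for the $5M_\odot$ black hole, because at this order it adds no parameter to the carrier phase. Its amplitude is $\sqrt{\kappa_1}\approx4\tan(\beta/2)\tan(\theta_{JN}/2)$ (cf. Fairhurst et al. 2020). Here $\theta_{JN}$ is the viewing angle, $\tan\beta=\chi_\perp v_1/q$, and $\chi_\perp$ is the in-plane spin. A spin $\chi_\perp=0.2$ gives $\sqrt{\kappa_1}\approx0.03$ at the inclination of 0.35 rad used by BCK, and about 0.1 at $60^\circ$.

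Precession is less dependable than eccentricity, however. For the $10M_\odot$ black hole, the mass-ratio and spin errors of the best fit nearly cancel in the precession rate. We find $|\Delta|/A\approx0.1$ for $r=1/3$, and our bound gives essentially no gain.

The conclusion is not tied to flat noise. For the eccentric $5M_\odot$ system, the sign condition behind Eq. (14) holds for every noise curve with $\varrho<1.1$. As a numerical check, take $S_n\propto f$, which shifts each $x$ by $-3/2$ in Eq. (15). For $r=1/4$, fixing $\theta_3$ then gives a gain of 1.9 with $\theta_e$ fitted and 3.2 without it. The corresponding values in flat noise are 2.0 and 3.4.

## 4. Discussion

Within the model, circular and aligned binaries are not the most favorable ones for identifying a neutron star. Since $\mu\propto1/D$ for nearby sources, the distance at which the evidence is decisive grows as $\mathcal G^{1/2}$ at fixed orientation. The accessible volume grows as $\mathcal G^{3/2}$. The last column of Table 1 corresponds to volume gains of at least 2.8–3.8 for eccentric binaries and 5.8–11.9 for precessing ones.

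The eccentricity needed is far below the value $e\gtrsim0.5$ at 10 Hz found by Jain & Gamba (2026). Our $e_1=0.03$ corresponds to about 0.06 at that frequency. The two results are compatible, because a small eccentricity does not enlarge the tidal phase. It restricts the masses and spins available to the black hole hypothesis. Tibrewal et al. (2026) see this restriction in their point-particle simulations.

Applying our smallest factors to the values of BCK indicates what is at stake. Their $\ln\mathcal B=5.2$ for LIGO A+ would become about 10 with $e_1=0.03$, and about 13 with $\chi_\perp=0.2$. For the first stage of Cosmic Explorer and a $10M_\odot$ black hole at 40 Mpc, their 7.5 would become about 15 with $e_1=0.03$. These rescaled values are extrapolations. BCK used merger waveforms and detailed noise curves, and we have not proved the same factors in that setting.

The linear approximation also requires a well-detected sideband. Otherwise the black hole hypothesis can ignore it, at a cost in $\mu^2$ of only its squared signal-to-noise ratio. The LIGO A+ event of BCK has a signal-to-noise ratio of 264. In flat noise, its eccentric sideband would have a signal-to-noise ratio of about 11 at $e_1=0.03$. Eccentricities near the onset are therefore useful only in third-generation detectors.

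Our numbers rest on a 1.5PN phase with leading-order tides and leading-order eccentricity. They omit the secondary's spin, the merger, and terms quadratic in the in-plane spin. Treating the harmonics as orthogonal is least accurate for precession near the merger, where few precession cycles remain. On the other hand, we have discarded all amplitude information and all other sidebands. We have also discarded the part of the eccentric sideband that enters the band before the carrier does. Equation (11) holds for more complete phase models, so it can be evaluated with them directly. Forecasts of whether gravitational waves alone can identify a neutron star should include these sidebands, even for orbits that are very nearly circular.

## Appendix A. Data Tables

**Table 2.** Values of $|\tau_x|$ and $K_x$ from Eq. (15). Stage I follows the projection of $u^3$ and $u^0$. Stage II also projects out $u^{-34/3}$, whose stage I value of $|\tau|$ is 0.822646 for $r=1/4$ and 0.767240 for $r=1/3$. Each $\tau_x$ has the sign of $x$.

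| $r$ | Power | $\lvert\tau\rvert$, I | $K$, I | $\lvert\tau\rvert$, II | $K$, II |
|---|---|---|---|---|---|
| 1/4 | $u^5$ | 0.404082 | 75.1705 | 2.748818 | 60.3293 |
| 1/4 | $u^{-2}$ | 0.498489 | 0.00774817 | 2.199971 | 0.00189408 |
| 1/4 | $u^{-3}$ | 0.572830 | 0.0117924 | 1.891644 | 0.00212669 |
| 1/4 | $u^{-5}$ | 0.676658 | 0.0164667 | 1.570897 | 0.00145522 |
| 1/3 | $u^5$ | 0.323529 | 8.24242 | 3.530850 | 5.79342 |
| 1/3 | $u^{-2}$ | 0.409302 | 0.00529606 | 2.760266 | 0.00115199 |
| 1/3 | $u^{-3}$ | 0.481873 | 0.00868595 | 2.317777 | 0.00141514 |
| 1/3 | $u^{-5}$ | 0.592441 | 0.0133270 | 1.845710 | 0.00109071 |

**Table 3.** The carrier fit, obtained from Table 2 by three further steps of Eq. (15) for $\mu_0^2$ and two for each other entry. Without $\theta_e$, $\mu_0^2=\mu_{\rm circ}^2$.

| $r$ | $\theta_e$ fitted | $\mu_0^2$ | $\sigma_2$ | $z_2$ | $\sigma_3$ | $z_3$ | $\sigma_5$ | $z_5$ |
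|---|---|---|---|---|---|---|---|---|
| 1/4 | no | 5.101 | 634.7 | 3.919 | 813.9 | 3.495 | 261 | 2.914 |
| 1/4 | yes | 2.545 | 1454 | 3.149 | 2158 | 2.799 | 976 | 2.320 |
| 1/3 | no | 0.1872 | 1023 | 1.004 | 1248 | 0.890 | 371 | 0.734 |
| 1/3 | yes | 0.0697 | 2639 | 0.705 | 3695 | 0.623 | 1527 | 0.511 |

The sideband coefficients follow from Eqs. (6) and (7). We write $\Xi=Nv_1^{-2}c_s\delta\chi$.

For $m_1=5M_\odot$, $v_1=0.12559$ and $\Xi=\theta_2+2.829\theta_3-0.1197\theta_5$. Then

$$\zeta_3^{\rm e}=1.992\theta_3-0.0492\theta_5,\quad\zeta_2^{\rm e}=-0.3612\,\Xi,\quad\zeta_3^{\rm p}=-0.6236\theta_3+0.0439\theta_5,\quad\zeta_2^{\rm p}=0.1493\,\Xi .$$

For $m_1=10M_\odot$, $v_1=0.15223$ and $\Xi=\theta_2+2.923\theta_3-0.1556\theta_5$. Then

$$\zeta_3^{\rm e}=1.698\theta_3-0.0389\theta_5,\quad\zeta_2^{\rm e}=-0.3579\,\Xi,\quad\zeta_3^{\rm p}=-0.2445\theta_3+0.0263\theta_5,\quad\zeta_2^{\rm p}=0.1619\,\Xi .$$

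**Table 4.** Inputs to Eq. (13), from Eqs. (10) and (12).

| Sideband | $m_1$ [$M_\odot$] | $r$ | $g_2$ | $g_3$ | $g_5$ | $A$ | $\lvert\Delta\rvert$ | $\kappa_c$ |
|---|---|---|---|---|---|---|---|---|
| eccentric | 5 | 1/4 | −0.277 | 1.207 | −0.016 | 3025 | 8598 | $3.53\times10^{-5}$ |
| eccentric | 5 | 1/3 | −0.277 | 1.207 | −0.016 | 5216 | 3308 | $1.19\times10^{-5}$ |
| eccentric | 10 | 1/4 | −0.275 | 0.895 | 0.004 | 2334 | 6654 | $5.92\times10^{-5}$ |
| eccentric | 10 | 1/3 | −0.275 | 0.895 | 0.004 | 4036 | 2568 | $1.98\times10^{-5}$ |
| precessing | 5 | 1/4 | 0.128 | −0.261 | 0.028 | 300.9 | 1082 | $6.11\times10^{-4}$ |
| precessing | 5 | 1/3 | 0.127 | −0.264 | 0.029 | 469.8 | 431.4 | $2.60\times10^{-4}$ |
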